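\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n}}
\newcommand{\Tm}{T_{\max}}

\title{\bf The Latest Possible Singular Time for\\ Inverse Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a closed, connected, immersed hypersurface moving by Inverse Mean Curvature Flow in $\R^{n+1}$, $n\ge2$, either is an embedded sphere for all time or becomes singular within an explicit time. In particular, a self-intersection always forces a singularity. For embedded initial data of diameter $D$ and inradius $R$ this time is $n\log(D/R-1)$, and we construct topological spheres which show that it is optimal for every $D/R>2$. We also bound the waiting time for a weak solution to become star-shaped in terms of area.
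\end{abstract}

\section{Introduction}

Let $N^n$ be a closed, connected manifold with $n\ge 2$. A \textit{classical solution of inverse mean curvature flow} (IMCF) is a smooth family of immersions $F_t=F(\cdot,t):N\to\R^{n+1}$ satisfying
\begin{equation}\label{IMCF}
\frac{\partial F}{\partial t}=\frac1H\,\nu,\qquad 0\le t<\Tm .
\end{equation}
Here $\nu$ is a unit normal of $N_t=F_t(N)$ for which the mean curvature $H$ is positive, and $\Tm$ is the maximal time of existence. We call the solution \textit{singular} if $\Tm<\infty$. The flow is best known for the proof of the Riemannian Penrose inequality by Huisken and Ilmanen \cite{HI01}, who introduced variational weak solutions in order to continue it past singularities.

Which initial surfaces flow forever, and how long can the others survive? Gerhardt \cite{Ge} and Urbas \cite{Ur} proved that a strictly star-shaped $N_0$ flows for all time, stays strictly star-shaped, and becomes round after rescaling. For an arbitrary embedded $N_0$ of diameter $D$ and inradius $R$, Harvie \cite{Ha1} used the reflection method of Chow and Gulliver \cite{CG} to show that the weak solution is star-shaped after the time $n\log(D/R)$. He deduced that the classical solution either exists and stays embedded forever, or develops a singularity \textit{or a self-intersection} by the time $2n\log(D/R)$. Rotationally symmetric spheres stay embedded, and \cite{Ha2} gives a criterion for their global existence. Waiting times for weak and level set solutions in hyperbolic space are found in \cite{Ha3} and \cite{BEM}.

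A self-intersection does not stop a classical solution, and these results say nothing about what follows one. They do not exclude, for instance, that a surface of positive genus passes through itself and then flows forever. We show that this never happens, and we find the best possible time in Harvie's theorem:
\begin{equation}\label{main}
\textit{if $N_0$ is embedded, then either}\quad \Tm=\infty\quad\textit{or}\quad \Tm\le n\log\Big(\frac DR-1\Big).
\end{equation}
Nothing is assumed about embeddedness at positive times. In the first case every $N_t$ is automatically an embedded sphere.

In Section 2 we prove a reflection principle on flat manifolds which are only immersed in $\R^{n+1}$. We also return to weak solutions and bound their waiting time by area and circumradius (Theorem \ref{weakthm}). A bound of this kind was suggested in \cite[Remark 2.8(b)]{HI08} and left unproved in \cite[Remark 2]{Ha1}.

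Section 3 contains our main result, Theorem \ref{mainthm}. It gives \eqref{main}, together with the same dichotomy for all immersed initial data. The idea is to regard $N\times[0,\Tm)$ as a flat manifold, in which the flow surfaces never meet. Once a round sphere enclosing $N_0$ can be lifted to this manifold, reflection forces the later surfaces to be star-shaped. Pulled-back flat metrics go back to Aleksandrov's treatment of immersed surfaces, and were used for mean curvature flow in \cite{LM}.

In Section 4 we construct dumbbells whose singular times come arbitrarily close to the bound in \eqref{main} (Theorem \ref{sharp}). Thus $n\log L$ is exactly the supremum of the finite singular times of embedded hypersurfaces with $D/R\le L+1$.

\section{Aleksandrov Reflection for Immersed and Variational Solutions}

Put $M=N\times[0,\Tm)$. Since $\partial_tF$ is normal and nonzero, $F:M\to\R^{n+1}$ is a local diffeomorphism, and we give $M$ the pulled-back flat metric. The function $u(p,t)=t$ is well defined on $M$ even if the surfaces $N_t$ intersect. It satisfies $\nabla u=H\nu$ and
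\begin{equation}\label{level}
\operatorname{div}\Big(\frac{\nabla u}{|\nabla u|}\Big)=|\nabla u| .
\end{equation}
We call a smooth solution of \eqref{level} with nonvanishing gradient a \textit{regular solution}. A \textit{lift} of a map into $\R^{n+1}$ through a local diffeomorphism is always understood to be continuous.

For embedded flows the following estimate is due to Chow and Gulliver \cite{CG}. In our setting a reflected surface need not lift, so we work with pairs of points joined by a segment and double the variables.

\begin{proposition}\label{reflection}
Let $X$ be a manifold without boundary, with the flat metric induced by a local diffeomorphism $\Phi:X\to\R^{n+1}$. Let $u:X\to[0,T)$ be continuous, with $\{u\le t\}$ compact for each $t<T$. Suppose that
\begin{enumerate}
\item[(i)] $u$ is a regular solution on $\{|\Phi|>\rho\}$, for some $\rho>0$;
\item[(ii)] whenever $u(q)>0$, there is a regular solution $v$ near $q$ with $v\le u$ and $v(q)=u(q)$.
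\end{enumerate}
Then $\langle\nabla u,\Phi\rangle>0$ on $\{|\Phi|>\rho\}$.
\end{proposition}

\begin{proof}
Fix a unit vector $e$ and a number $\lambda>\rho$. Call a geodesic segment in $X$, from $p$ to $q$ and of length $l\ge0$, \textit{admissible} if
\[
\Phi(q)=\Phi(p)-le\qquad\text{and}\qquad\langle\Phi(p),e\rangle-\tfrac l2\ge\lambda .
\]
An initial piece of an admissible segment is admissible. We claim that $u(q)\le u(p)$ for all admissible segments.

Suppose that one of them has $u(q)>u(p)$. Choose $\tau\in(u(q),T)$ and a smooth function $\psi$ which is constant on $[\tau,\infty)$ and satisfies
\[
\psi(0)=0,\qquad 0\le\psi'<1,\qquad \psi(u(q))>u(p).
\]
We maximize $\Theta=\psi(u(q))-u(p)$ over all admissible segments. A segment with $\Theta>0$ starts in $\{u<\tau\}$, and cutting it at the first point where $u=\tau$, if there is one, does not decrease $\Theta$. The admissible segments contained in $\{u\le\tau\}$ form a compact family. Hence $\Theta$ attains a positive maximum. For a maximizing segment we have $l>0$, $u(q)>0$ and $|\Phi(p)|>\rho$. Let $v$ be given by (ii) at $q$.

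The map $\Phi$ is injective near this segment, so we may use it as a chart. For small $\xi\in\R^{n+1}$ put $\bar\xi=\xi-2\langle\xi,e\rangle e$. The segment from $p+\xi$ to $q+\bar\xi$ is again admissible. So, writing $\bar v(\xi)=v(q+\bar\xi)$, the function $\psi(\bar v(\xi))-u(p+\xi)$ has a local maximum at $\xi=0$. With $\kappa=\psi'(u(q))$ this gives
\[
\kappa\nabla\bar v(0)=\nabla u(p),\qquad \kappa D^2\bar v(0)\le D^2u(p)\quad\text{on }\nabla u(p)^\perp .
\]
In particular $\kappa>0$. Take the trace over $\nabla u(p)^\perp$ and divide by $|\nabla u(p)|=\kappa|\nabla\bar v(0)|$. Since $\bar v$ and $u$ both solve \eqref{level}, we obtain
\[
|\nabla\bar v(0)|\le|\nabla u(p)|=\kappa|\nabla\bar v(0)|,
\]
which contradicts $\kappa<1$. This proves the claim.

Applying the claim to short segments gives $\langle\nabla u(p),e\rangle\ge0$ whenever $\langle\Phi(p),e\rangle>\rho$. If $|\Phi(p)|>\rho$, this holds for all $e$ in a neighborhood of $\Phi(p)/|\Phi(p)|$. As $\nabla u(p)\ne0$, the inequality is strict at $e=\Phi(p)/|\Phi(p)|$.
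\end{proof}

We now turn to weak solutions. The rest of this section is not needed in Sections 3 and 4. Let $E_0$ be a bounded open set with smooth boundary, let $u$ be the proper variational solution of \cite{HI01} with initial condition $E_0$, and put $E_t=\{u<t\}$. Recall that a set is \textit{outward minimizing} if no bounded set containing it has smaller perimeter, and \textit{strictly} so if equal perimeter forces the two sets to agree up to measure zero. We use the following facts.
\begin{enumerate}
\item[(W1)] For $t>0$ the set $E_t$ is outward minimizing, and $e^{-t}|\partial E_t|$ is a constant which is at most $|\partial E_0|$ \cite[Property 1.4, Lemma 1.6]{HI01}.
\item[(W2)] If $B_R(z)\subset E_0$, then $B_{Re^{t/n}}(z)\subset E_t$. If $B_r(x)\cap E_0=\varnothing$, then $|\nabla u|\le C(n)/r$ almost everywhere on $B_{r/2}(x)$ \cite[Theorems 2.2 and 3.1]{HI01}.
\item[(W3)] If $|x-z|\le|y-z|$ for all $z\in E_0$, then $u(x)\le u(y)$. Consequently, if $E_t$ contains a closed ball which contains $E_0$, then $\partial E_t$ is a Lipschitz radial graph about the center of that ball \cite[Propositions 1 and 2]{Ha1}.
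\end{enumerate}

\begin{theorem}[Waiting Time in Terms of Area]\label{weakthm}
Let $E_0$ have diameter $D$, inradius $R$ and circumradius $\rho_0$. Define $r_0$ by $|\Sn|r_0^n=\inf\{|\partial\Omega|:\Omega\supset E_0\text{ bounded}\}$. Then $\partial E_t$ is a Lipschitz radial graph for every
\[
t>n\log\min\Big\{\frac DR-1,\ \frac{3\sqrt3}{2}\,\frac{\rho_0}{r_0}\Big\}.
\]
The first term cannot be lowered for any value $D/R>2$, and the constant $3\sqrt3/2$ cannot be replaced by a number smaller than $2$.
\end{theorem}

\begin{proof}
Let $B_R(z)\subset E_0$. For $x\in\overline{E_0}\setminus\{z\}$ the point $z-R(x-z)/|x-z|$ also lies in $\overline{E_0}$. Therefore
\begin{equation}\label{outradius}
\overline{E_0}\subset\overline{B}_{D-R}(z),
\end{equation}
and the first bound follows from (W2) and (W3).

For the second, let $E_0\subset B_{\rho_0}(0)$, and suppose that $t>0$ and $x\in\overline B_{\rho_0}(0)\setminus E_t$. If $y\in E_t$, then $u(y)<u(x)$, so by (W3) there is a $z\in E_0$ with $|y-z|<|x-z|$. By the Cauchy--Schwarz inequality,
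\[
\big|y+\tfrac x2\big|^2\le\big(|z+\tfrac x2|+|z-x|\big)^2\le\tfrac32\big(2|z+\tfrac x2|^2+|z-x|^2\big)=\tfrac32\big(3|z|^2+\tfrac32|x|^2\big)\le\tfrac{27}4\rho_0^2 .
\]
Thus $E_t$ lies in a ball of radius $\frac{3\sqrt3}2\rho_0$. Since $E_s\supset E_0$ for all $s>0$, (W1) gives
\[
e^t|\Sn|r_0^n\le|\partial E_t|\le|\Sn|\big(\tfrac{3\sqrt3}2\rho_0\big)^n .
\]
For larger $t$ there is no such $x$, and (W3) applies.

Finally, fix $L>1$ and take $E_0=B_1(0)\cup B_\epsilon((L-\epsilon)e_1)$. Then $D/R=L+1$, $\rho_0=(L+1)/2$ and $r_0\ge1$. Fix $0<t<t'$ and $s$ with $r:=e^{t'/n}<s<L$. By (W2), $B_r(0)\subset E_{t'}$. The divergence theorem for $x/|x|$ and (W1) give
\[
\int_{E_{t'}\setminus B_r(0)}\frac n{|x|}\,dx\le|\partial E_{t'}|-|\partial B_r|\le e^{t'}|\Sn|\epsilon^n .
\]
If $E_t$ met $\partial B_s(0)$, the gradient bound in (W2) would put a ball of radius independent of $\epsilon$ inside $E_{t'}\setminus B_r(0)$. So for each $t<n\log L$, the set $E_t$ is disconnected when $\epsilon$ is small. This proves the first optimality statement, and letting $L\to\infty$ proves the second.
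\end{proof}

\begin{remark}
The first bound is a Euclidean counterpart of the waiting time in \cite{Ha3}. The second is insensitive to thickness: for a flat disk thickened by $R$, it stays bounded as $R\to0$. We have not determined where the best constant lies between $2$ and $3\sqrt3/2$.
\end{remark}

\section{Consequences for Classical Solutions}

We return to a solution of \eqref{IMCF} and the flat manifold $M$. With $\Box=\partial_t-H^{-2}\Delta$ and $w=\langle F-z,\nu\rangle$ for a fixed $z\in\R^{n+1}$, the standard evolution equations (see \cite{HI08}) are
\begin{equation}\label{evolution}
\Box H=-\frac{2|\nabla H|^2}{H^3}-\frac{|A|^2}{H},\qquad \Box w=\frac{|A|^2}{H^2}\,w,\qquad |N_t|=e^t|N_0| .
\end{equation}
Put $H_0=\max_{N_0}H$. Since $|A|^2\ge H^2/n$, the maximum principle gives $H\le H_0e^{-t/n}$. In terms of the flat metric this says
\begin{equation}\label{lip}
|\nabla e^{u/n}|\le H_0/n\qquad\text{on }M .
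\end{equation}

At a point of $N_t$ farthest from the origin, $H>0$ forces $\nu$ to point radially outward. In particular, if $N_s$ is embedded and bounds $E_s$, then $\nu$ is its outward normal. We can then glue $\overline{E_s}$ to $N\times[s,\Tm)$ to obtain a connected flat manifold $X_s$ without boundary and a local isometry $\Phi:X_s\to\R^{n+1}$. We extend $u$ by the value $s$ on $E_s$.

Our first step shows that a single lifted sphere guarantees global existence.

\begin{proposition}\label{sphere}
Let $N_0$ lie in the open ball $B=B_\rho(0)$. Suppose that $\partial B$ lifts to a hypersurface $S\subset N\times(0,\Tm)$, and that some path in $M$ from $N\times\{0\}$ to $S$ is mapped into $B$ apart from its last point. Then $\Tm=\infty$, and $N_t$ is embedded and strictly star-shaped about $0$ for every $t>t_1:=\max_Su$.
\end{proposition}

\begin{proof}
Every loop in $M$ can be deformed into $N\times\{0\}$, so it has even intersection number with $S$. Hence $M\setminus S$ has exactly two components. One contains $N\times(t_1,\Tm)$. The other, which we call $W$, has compact closure $W\cup S$. The function $|F|$ has no local maximum in the interior of $M$, and $|F|<\rho$ on $N\times\{0\}$. Therefore $|F|<\rho$ on $W$. So $W$ lies on the inner side of $S$, and the given path shows that $N\times\{0\}\subset W$.

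We remove $W$ and glue in the ball. This produces a flat manifold $X=(M\setminus W)\cup\overline B$ without boundary, and a local isometry $\Phi$ which equals $F$ on $M\setminus W$ and the identity on $\overline B$. Let $\hat u=u$ on $M\setminus W$, and for $x\in\overline B$ let $\hat u(x)$ be the last time at which $x$ is visited by $\overline W$:
\[
\hat u(x)=\max\big(\{0\}\cup\{u(p):p\in\overline W,\ F(p)=x\}\big).
\]
Since $\overline W$ is compact and $|F|<\rho$ on $W$, a point near $\partial B$ has only one preimage in $\overline W$, and it lies near $S$. So $\hat u$ is a regular solution in a neighborhood of $X\setminus B$.

In $B$ the function $\hat u$ is upper semicontinuous, by compactness. If $x\in B$ and $\hat u(x)>0$, the maximum is attained at an interior point $p$ of $W$. Composing $u$ with the local inverse of $F$ at $p$ gives a regular solution $v\le\hat u$ near $x$ with $v(x)=\hat u(x)$. This proves lower semicontinuity as well as condition (ii) of Proposition \ref{reflection}. The sublevel sets of $\hat u$ are compact, so that proposition gives
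\begin{equation}\label{radial}
\langle\nabla u,F\rangle>0\qquad\text{on }\{|F|>\rho\}.
\end{equation}

For $\theta\in\Sn$, lift the ray $r\mapsto r\theta$, $r\ge\rho$, starting on $S$ and continuing as far as possible. The lift stays away from $N\times\{0\}$, so it leaves every compact subset of $M$. By \eqref{radial}, $u$ increases along it to $\Tm$, with positive derivative for $r>\rho$. Thus for $t_1<t<\Tm$ it meets $N\times\{t\}$ exactly once, and transversally. This defines a smooth map $g:\Sn\to N$ with $F_t(g(\theta))=r(\theta)\theta$ and $r(\theta)>\rho$. It is an injective immersion between closed connected $n$-manifolds, and hence a diffeomorphism. So $N_t$ is embedded and strictly star-shaped, and $\Tm=\infty$ by \cite{Ge,Ur}.
\end{proof}

Next we propagate embeddedness backward in time.

\begin{lemma}\label{backward}
Suppose that $\Tm=\infty$ and that $F_t$ is an embedding for all large $t$. Then $F_t$ is an embedding for every $t\ge0$, the surfaces $N_t$ foliate $\R^{n+1}\setminus E_0$, and each $E_t$ is strictly outward minimizing.
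\end{lemma}

\begin{proof}
Suppose $F_s$ is an embedding. By \eqref{lip}, the proper function $e^{u/n}$ is Lipschitz on $X_s$, so $X_s$ is complete. Then $\Phi:X_s\to\R^{n+1}$ is a covering map, and hence a diffeomorphism.

Let $t_0\ge0$ be the smallest time such that $F_s$ is an embedding for all $s>t_0$. By the previous paragraph, $F$ is injective on $N\times(t_0,\infty)$. Suppose that two sheets of $N_{t_0}$ pass through one point $x$. Each sheet sweeps out all the points near $x$ on the side of its normal, and these two regions are disjoint. So the normals at $x$ are opposite, and the sheets are graphs $f_1\ge f_2$ over their common tangent plane, with the normal of the first pointing up. Their mean curvatures at $x$ are $-\Delta f_1$ and $\Delta f_2$. The sum $-\Delta(f_1-f_2)$ is nonpositive, which contradicts $H>0$. Hence $F_{t_0}$ is an embedding. Embeddedness is an open condition, so $t_0=0$.

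The first paragraph with $s=0$ now gives the foliation. For a bounded set $\Omega\supset E_t$ of finite perimeter, \eqref{level} and the divergence theorem give $|\partial\Omega|-|N_t|\ge\int_{\Omega\setminus E_t}|\nabla u|$, which proves the last statement.
\end{proof}

It remains to find the lifted sphere. For embedded initial data we use a comparison with expanding balls which remains valid after self-intersections have formed.

\begin{lemma}\label{ball}
Let $N_0$ be embedded, with $B_R(0)\subset E_0$. If $R<\rho<Re^{\Tm/n}$, then the inclusion of $B_R(0)$ in $X_0$ extends to a lift of $\overline B_\rho(0)$, on which $u\le n\log(\rho/R)$.
\end{lemma}

\begin{proof}
Let $B_{r_1}(0)$ be the largest ball on which the exponential map of $X_0$ at $0$ is defined. This map is a lift of $B_{r_1}(0)$. Put $v=u\circ\exp$ and $f(r)=\max_{|x|\le r}v(x)$ for $R\le r<r_1$. Then $f$ is locally Lipschitz and $f(R)=0$.

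Where $v>0$ it is a regular solution. So if $f(r)>0$, the maximum is attained at a point $x\in\partial B_r(0)$, where the ball touches a level set of $v$ from the inside. There $|\nabla v|=H\le n/r$, and therefore
\[
f(r)-f(r-h)\le v(x)-v\big(x-h\tfrac xr\big)\le \frac{nh}r+o(h)\qquad\text{as }h\downarrow0 .
\]
It follows that $f'\le n/r$ almost everywhere, so $f(r)\le n\log(r/R)$. If $r_1<Re^{\Tm/n}$, then all geodesics from $0$ of length less than $r_1$ would stay in a fixed compact set. They could then be extended by a uniform amount, contrary to the choice of $r_1$.
\end{proof}

We can now state the main theorem.

\begin{theorem}[Global Existence or Singularity Formation]\label{mainthm}
Let $n\ge2$, and let $N_0\subset\R^{n+1}$ be a closed, connected, immersed hypersurface with $0<H\le H_0$ and circumradius $\rho_0$. Put
\[
t_*=n\log\Big(1+\frac{\pi\rho_0H_0}{n}\Big).
\]
If $N_0$ is embedded, with diameter $D$ and inradius $R$, we may take instead
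\[
t_*=n\log\Big(\frac DR-1\Big).
\]
Then exactly one of the following holds.
\begin{enumerate}
\item $\Tm=\infty$. For every $t\ge0$, $N_t$ is an embedded sphere bounding a strictly outward minimizing domain. These spheres foliate the exterior of $N_0$, and they are strictly star-shaped for $t>t_*$.
\item $\Tm\le t_*$, and every $N_t$ meets every closed ball which contains $N_0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
If $N$ is not diffeomorphic to $\Sn$, or if some $N_t$ has a self-intersection or fails to be strictly outward minimizing, then the flow becomes singular by the time $t_*$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We assume that the second alternative fails and verify the hypotheses of Proposition \ref{sphere}.

First let $N_0$ be embedded, with $B_R(0)\subset E_0$, and suppose that $\Tm>n\log(D/R-1)$. For $\rho$ slightly larger than $D-R$, Lemma \ref{ball} lifts $\overline B_\rho(0)$ to $X_0$. By \eqref{outradius}, the lift $S$ of its boundary misses $\overline{E_0}$, so it lies in $N\times(0,\Tm)$. The part of a lifted radius after its last point in $\overline{E_0}$ is a path of the required kind. Moreover $\max_Su\le n\log(\rho/R)$, which tends to $t_*$ as $\rho\downarrow D-R$.

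Now let $N_0$ be immersed, and fix any origin. Let $|F_0|$ attain its maximum $\rho_1$ at $p$. Since $\nu$ points radially outward there, for $\rho$ slightly larger than $\rho_1$ the radial segment from $F_0(p)$ to $\partial B_\rho(0)$ lifts to a path in $M$ from $(p,0)$ to a point $p'$. Consider the half great circles of $\partial B_\rho(0)$ which start at $F(p')$. Their lifts from $p'$ stay away from $N\times\{0\}$, so they can be continued as long as $u$ stays bounded away from $\Tm$. If all of them lift completely, their endpoints depend continuously on the initial direction in the connected sphere $\mathbb S^{n-1}$ and lie in a discrete fiber of $F$. The endpoints then coincide, and we obtain the required lift $S$. This happens in each of the following two cases.

\textit{Case 1: $\Tm>n\log(1+\pi\rho_0H_0/n)$.} Choose the origin so that $\rho_1=\rho_0$. By \eqref{lip}, along all the lifted paths we have
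\[
e^{u/n}\le1+\frac{H_0}n\,(\rho-\rho_0+\pi\rho).
\]
For $\rho$ close to $\rho_0$ this is less than $e^{\Tm/n}$. It also shows that $\max_Su\le t_*+o(1)$ as $\rho\downarrow\rho_0$.

\textit{Case 2: some $N_t$ misses a closed ball containing $N_0$.} Take the center of this ball as the origin. For $\rho$ close to $\rho_1$ the surface $N_t$ misses $\overline B_\rho(0)$, so the lifted paths cannot reach $N\times\{t\}$.

In all cases Proposition \ref{sphere} gives $\Tm=\infty$. In particular $\Tm>t_*$, so the estimates on $\max_Su$ above apply and give star-shapedness for all $t>t_*$. Lemma \ref{backward} gives the rest of the first alternative.
\end{proof}

\begin{remark}
Both standing assumptions are needed. A doubly covered circle in $\R^2$ flows forever, and so does a pair of round spheres. We do not claim that the value of $t_*$ given for immersed data is optimal.
\end{remark}

\section{Late Singularities for Topological Spheres}

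In this last section we show that the time for embedded data cannot be improved.

\begin{theorem}\label{sharp}
Let $n\ge2$, $L>1$ and $0<T<n\log L$. There is a smooth, embedded, rotationally symmetric sphere $N_0\subset\R^{n+1}$ with $H>0$, which encloses a unit ball and has diameter at most $L+1$, such that
\[
T<\Tm<\infty .
\]
\end{theorem}

The example is a unit ball joined to a small, distant ball by a very thin tube. The flow must stop before the two balls collide. The main work is to show that it does not stop much earlier, and for this purpose we put a slight bulge in the tube.

Choose $\epsilon\in(0,1)$ and $c$ with $(1+\epsilon)e^{T/n}<c<L-\epsilon$. Put
\[
r(t)=e^{t/n},\qquad K_1(t)=B_{r(t)}(0),\qquad K_2(t)=B_{\epsilon r(t)}(ce_1),\qquad G(t)=\big(r(t),\,c-\epsilon r(t)\big).
\]
The gap $G(t)$ between the balls closes at a time $T_c>T$. Fix points $a<m<b$ in $G(T)$, and a smooth function $\phi\ge1$ which equals $1$ outside $(a,b)$ and satisfies $\phi(m)>1$ and $c|\phi'|<1$.

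The surface obtained by rotating a graph $y=y(x)$ about the $x_1$-axis has
\begin{equation}\label{rot}
H=\frac{(n-1)(1+y'^2)-yy''}{y(1+y'^2)^{3/2}},\qquad \langle F-ze_1,\nu\rangle=\frac{y-(x-z)y'}{\sqrt{1+y'^2}} .
\end{equation}
For small $\delta>0$, take the semicircles of radii $1+\delta$ and $(1+\delta)\epsilon$ centered at $0$ and $c$, and the graph $y=\delta\phi(x)$ between them. Join each semicircle tangentially to the line $y=\delta$ by an arc of a parabola $y=\delta+(x-x_0)^2/(4\delta)$ ending at its vertex.

On such a parabola $1+y'^2=y/\delta$ and $yy''=y/(2\delta)$, so $H>0$ because $n\ge2$. It is tangent to a semicircle of radius $\varrho$ at the height $(\varrho^2\delta)^{1/3}$, so both arcs shrink to points as $\delta\to0$. They lie above the semicircles by convexity. On the tube, $H>0$ for small $\delta$.

The resulting profile is $C^1$ and piecewise smooth, and we mollify it near its four junctions. This is a $C^1$-small change. It preserves $H>0$, which is a strict upper bound for $y''$ in terms of $y$ and $y'$. For small $\delta$ we obtain a smooth sphere $N_0=N_0^\delta$ with $H>0$ and diameter at most $L+1$, which has the following properties.
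\begin{enumerate}
\item[(a)] $N_0$ encloses $K_1(0)$ and $K_2(0)$, and $|N_0|\to|\partial K_1(0)|+|\partial K_2(0)|$ as $\delta\to0$.
\item[(b)] On any fixed compact subinterval of $G(0)$, the profile equals $\delta\phi$ once $\delta$ is small.
\item[(c)] $\langle F,\nu\rangle>0$ where $x_1\le b$, and $\langle F-ce_1,\nu\rangle>0$ where $x_1\ge a$.
\end{enumerate}
Property (c) follows from \eqref{rot}, using the sign of $y'$ on the parabolas and $c|\phi'|<1\le\phi$ on the tube.

An embedded, rotationally symmetric sphere with $H>0$ remains embedded under IMCF, and remains generated by a graph $y(\cdot,t)$ which is smooth away from the axis \cite[Sections 2 and 3]{Ha2}. By comparison with expanding spheres, $N_t$ encloses $K_1(t)$ and $K_2(t)$, and it stays in a bounded set for bounded $t$. The profile satisfies
\begin{equation}\label{graphflow}
\partial_t\log y=\mathcal F[y]:=\frac{(1+y'^2)^2}{(n-1)(1+y'^2)-yy''},
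\end{equation}
with positive denominator. We first show that inside the gap the tube expands like a cylinder. Below, $\omega_n$ is the volume of the unit ball in $\R^n$.

\begin{lemma}\label{thin}
Fix $T_1\in(0,T_c)$ and a compact interval $I\subset G(T_1)$. As $\delta\to0$,
\[
\frac{y(x,t)}{\delta\phi(x)e^{t/(n-1)}}\to1
\]
uniformly for $x\in I$ and $t\in[0,T_1]\cap[0,\Tm)$.
\end{lemma}

\begin{proof}
Choose $[s_1,s_2]\subset G(T_1)$ containing $I$ in its interior, and a smooth $\chi:[s_1,s_2]\to[0,1]$ which vanishes on $I$ and equals $1$ at $s_1$ and $s_2$. Given $\eta>0$, put
\[
Y_+=e^{\frac t{n-1}+\eta(1+t)}\,(\delta\phi+h\chi),\qquad Y_-=e^{\frac t{n-1}-\eta(1+t)}\,\delta\phi\,(1-\chi).
\]
Fix $h>0$ so small that, for all $\delta\le h$ and $t\le T_1$, the denominators of $\mathcal F[Y_\pm]$ are positive and $|\mathcal F[Y_\pm]-\frac1{n-1}|<\eta$. By (b), we have $Y_-<y<Y_+$ initially. Since $\mathcal F$ is increasing in $y''$, \eqref{graphflow} rules out a first contact at an interior point. At $s_1$ and $s_2$ we have $Y_-=0$ and $Y_+>h$. As $\eta$ is arbitrary, it suffices to show that $y<h$ at $s_1$ and $s_2$ when $\delta$ is small.

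Suppose that this first fails at a time $\tau\le T_1$, and fix $\xi\in I$. Then $y\le Y_+$ up to time $\tau$, so $y(\xi,\tau)=O(\delta)$. Cut $N_\tau$ along $\{x_1=\xi\}$ and close each half with a flat disk. This gives hypersurfaces $\Sigma_i$ enclosing $K_i=K_i(\tau)$. By (a) and \eqref{evolution},
\begin{equation}\label{excess}
|\Sigma_1|+|\Sigma_2|=e^\tau|N_0|+2\omega_ny(\xi,\tau)^n=|\partial K_1|+|\partial K_2|+o(1).
\end{equation}
The nearest point projection maps $\Sigma_1$ onto $\partial K_1$. Its Jacobian is at most $1$, and on $\Sigma_1\cap\{x_1\ge s_1\}$ it is at most $(r(T_1)/s_1)^n<1$. This part of $\Sigma_1$ has area at least $\omega_ny(s_1,\tau)^n$, as one sees by projecting along the axis. The same reasoning applies to $\Sigma_2$ and $s_2$. Hence
\[
|\Sigma_i|-|\partial K_i|\ge\gamma\,y(s_i,\tau)^n,\qquad i=1,2,
\]
with $\gamma>0$ independent of $\delta$. By \eqref{excess}, both $y(s_i,\tau)$ are less than $h$ for small $\delta$, a contradiction.
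\end{proof}

By \cite[Section 2]{HI08}, if $\Tm<\infty$ then $H$ has no positive lower bound on $[0,\Tm)$. We shall bound $H$ from below using its product with a support function, as in \cite{HI08}, on regions which vary with time, as in \cite{Ha2}. The bulge allows us to pass from the support function of one ball to that of the other.

\begin{lemma}\label{late}
If $\delta$ is small, then $\Tm>T$.
\end{lemma}

\begin{proof}
Suppose that $\Tm\le T$. Choose $\ell_0>1$ and $\mu>\frac1{n-1}$ with $\ell_0e^{(\mu-\frac1{n-1})T}<\phi(m)$, and put $\ell(t)=\delta\ell_0e^{\mu t}$. For small $\delta$, Lemma \ref{thin} gives
\[
\max\{y(a,t),y(b,t)\}<\ell(t)<y(m,t),\qquad 0\le t<\Tm .
\]
Let $\alpha(t)<\beta(t)$ be the first and last points of $[a,b]$ at which $y(\cdot,t)\ge\ell(t)$. Then $y'\ge0$ at $\alpha(t)$ and $y'\le0$ at $\beta(t)$. The function $\beta$ is upper semicontinuous, and $\alpha$ is lower semicontinuous.

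Both functions are also continuous from the left. We check this for $\beta$ at a time $\tau>0$. If $y(\cdot,\tau)>\ell(\tau)$ at points arbitrarily close to $\beta(\tau)$, it is clear. Otherwise $\beta(\tau)$ is a local maximum of $y(\cdot,\tau)$, where \eqref{graphflow} gives $\partial_t\log y\le\frac1{n-1}<\mu$. Then $y(\beta(\tau),t)>\ell(t)$, and so $\beta(t)\ge\beta(\tau)$, for $t$ slightly less than $\tau$. The argument for $\alpha$ is the same.

For $z\in\{0,c\}$ let $Q_z=e^tH\langle F-ze_1,\nu\rangle$. By \eqref{evolution} and \eqref{rot},
\begin{equation}\label{Q}
\Box Q_z=Q_z-\frac2{H^3}\langle\nabla H,\nabla Q_z\rangle,\qquad Q_c-Q_0=\frac{ce^tHy'}{\sqrt{1+y'^2}} .
\end{equation}
By (c), there is a $k>0$, depending on $\delta$, such that at $t=0$
\begin{equation}\label{claim}
Q_0>k\ \text{ on }\{x_1\le\beta(t)\},\qquad Q_c>k\ \text{ on }\{x_1\ge\alpha(t)\}.
\end{equation}
We claim that \eqref{claim} persists. Both regions are closed in $M$, so otherwise there is a first time $\tau>0$ and a point $P$ at which it fails.

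If $Q_0(P)\le k$ and $x_1(P)=\beta(\tau)$, then \eqref{Q} gives $Q_c(P)\le k$, and $x_1(P)>\alpha(\tau)$. The analogous statement holds at $\alpha(\tau)$. So we may assume that one of the two inequalities fails at a point $P$ which is not on the edge of its own region. Call the corresponding function $Q$. By the left continuity of $\alpha$ and $\beta$, we have $Q>k$ near $P$ at times slightly before $\tau$. Hence at $P$
\[
Q=k,\qquad\nabla Q=0,\qquad\Delta Q\ge0,\qquad\partial_tQ\le0 .
\]
This gives $\Box Q\le0$, whereas \eqref{Q} gives $\Box Q=k>0$. The claim follows.

The two regions in \eqref{claim} cover $N_t$. Therefore $H\ge ke^{-T}/(\sup_M|F|+c)>0$ on $M$, which contradicts $\Tm<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By Lemma \ref{late}, it remains to show that $\Tm<\infty$ for small $\delta$. Put $s=\epsilon/(4n)$. Choose $T_1\in(T,T_c)$ so that $G(T_1)$ has length at most $s/(2n)$, and fix $\xi\in G(T_1)$. Suppose that $\Tm=\infty$. Then $E_{T_1}$ is outward minimizing by Theorem \ref{mainthm}, and $y(\xi,T_1)=O(\delta)$ by Lemma \ref{thin}.

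Let $(p_1,p_2)$ be the component of $\{y(\cdot,T_1)<s\}$ which contains $\xi$. The balls $K_i(T_1)$ have radii at least $\epsilon$, so each reaches the height $s$ within an axial distance $s^2/\epsilon$ of the gap. Thus
\[
p_2-p_1\le\frac s{2n}+\frac{2s^2}\epsilon=\frac sn .
\]
Add to $E_{T_1}$ the solid cylinder of radius $s$ over $(p_1,p_2)$. The part of $N_{T_1}$ which this covers has area at least $2\omega_n(s^n-y(\xi,T_1)^n)$, by projection along the axis. The outward minimizing property therefore gives
\[
2\omega_n\big(s^n-y(\xi,T_1)^n\big)\le n\omega_ns^{n-1}(p_2-p_1)\le\omega_ns^n ,
\]
which is false for small $\delta$.
\end{proof}

\begin{remark}
These examples stay embedded up to their singular time. So the bound \eqref{main} remains optimal among the solutions which never self-intersect.
\end{remark}

\end{document}
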